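\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\cR{\mathcal{R}}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title[Complete limits of the prescribed scalar curvature flow]{Convergence of the Yamabe flow with prescribed scalar curvature to complete metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the long time behavior of the gradient flow of the prescribed scalar curvature problem on a compact manifold, in every conformal class and without assuming that the problem has a solution. For an open dense set of prescribed functions and initial metrics, the flow either collapses, or converges on an open subset to a complete metric with the prescribed curvature and expands at an explicit rate on the complement. For increasing solutions, this convergence holds for every smooth prescribed function.
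\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g_0)$ be a compact connected Riemannian manifold without boundary, of dimension $n\ge3$ and scalar curvature $R_0$, and let $f\in C^\infty(M)$. The metric $g=u^{\frac4{n-2}}g_0$ has scalar curvature $f$ exactly when
\begin{equation}\label{ell}
Lu:=-c_n\Delta u+R_0u=fu^N,\qquad c_n=\tfrac{4(n-1)}{n-2},\quad N=\tfrac{n+2}{n-2}.
\end{equation}
We choose $g_0$ in its conformal class so that either $R_0<0$ everywhere or $R_0\ge0$ everywhere. The gradient flow associated with \eqref{ell} is
\begin{equation}\label{flow}
\partial_tg=-(R_g-f)g,\qquad g(0)=g^0\in[g_0],
\end{equation}
or equivalently $\partial_tu^N=\frac{n+2}4(fu^N-Lu)$. It has a unique smooth solution on a maximal interval $[0,T^*)$.

Amacha and Regbaoui \cite{AR} studied \eqref{flow} when $R_0<0$ and proved that $T^*=\infty$. They obtained convergence for initial data below a suitable supersolution, assuming that $L$ is positive on a neighborhood of $\{f\ge0\}$ and that the positive part of $f$ is small. When the first assumption fails, they showed that $\max u(t)\to\infty$. This leaves two questions. What does the flow do for large initial data? And does it have a limit when it is unbounded, in particular when \eqref{ell} has no solution?

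We show that the natural limits of the flow are complete metrics on open subsets of $M$. Let $U\subset M$ be open, possibly empty, and let $g_\infty$ be a conformal metric on $U$. We say that the flow \emph{converges to $(U,g_\infty)$} if $T^*=\infty$ and the following hold as $t\to\infty$.

\smallskip
\noindent{\bf(C1)} The set $U$ contains $\{f<0\}$, and $g(t)\to g_\infty$ in $C^\infty_{\rm loc}(U)$. The metric $g_\infty$ is complete on each component of $U$, and $R_{g_\infty}=f$.

\smallskip
\noindent{\bf(C2)} We have $u(t)\to\infty$ uniformly on $M\setminus U$, and
$$\frac1t\log u(t)^{\frac4{n-2}}\longrightarrow f\,\mathbf 1_{M\setminus U}\quad\hbox{uniformly on }M.$$

\smallskip
\noindent When $U=M$ this is smooth convergence to a solution of \eqref{ell}. We say that the flow \emph{collapses} if its volume tends to $0$ as $t\to T^*\le\infty$.

Our first result has no restriction on the dimension, the conformal class or the initial metric.

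\begin{theo}\label{T1}
For every $f\in C^\infty(M)$ and every $g^0\in[g_0]$ there is a closed set $\Lambda(f,g^0)\subset\R$ of measure zero with the following property. Let $\lambda\notin\Lambda(f,g^0)$ and $F=f+\lambda$. Then $0$ is a regular value of $F$, and the flow with prescribed function $F$ starting from $g^0$ either collapses or converges to a pair $(U,g_\infty)$. Moreover:
\begin{enumerate}
\item[(a)] If $R_0<0$, the flow does not collapse. If $R_0\ge0$ and it converges, then $U\ne M$.
\item[(b)] $M\setminus U$ is the closure of a union of components of $\{F>0\}$, and
\begin{equation}\label{asy}
g_\infty=(1+o(1))\,\frac{3(n-1)(3n-2)}4\,\frac{|\nabla F|^2}{|F|^3}\,g_0\quad\hbox{near }\partial U.
\end{equation}
\item[(c)] The metric $g_\infty$ depends only on $F$ and $U$.
\item[(d)] $\Lambda(f,g^0)$ is finite if $f$ has finitely many critical values, for instance if $f$ is Morse or real analytic.
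\end{enumerate}
\end{theo}

This behavior is stable, and hence generic.

\begin{theo}\label{T2}
The pairs $(f,g^0)$ with $0\notin\Lambda(f,g^0)$ form an open dense subset of $C^\infty(M)\times[g_0]$. Moreover, for every $f$ and almost every $\lambda$, there is an open dense set of initial metrics from which the flow with prescribed function $f+\lambda$ collapses or converges to one of at most $2^k$ limits. Here $k$ is the number of components of $\{f+\lambda>0\}$.
\end{theo}

In particular a generic solution of \eqref{flow} does not bubble, whatever its dimension and energy. We do not describe the flow for $\lambda\in\Lambda(f,g^0)$ in general. For increasing solutions, however, no value has to be excluded, and the zero set of $f$ may be arbitrarily degenerate.

\begin{theo}\label{T3}
Let $f\in C^\infty(M)$ be arbitrary and suppose that $R_{g^0}<f$. Then the flow \eqref{flow} converges to a pair $(U,g_\infty)$.
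\end{theo}

When $R_0<0$, this applies to all small constant multiples of $g_0$, and attaches a canonical complete metric to every function. Call $(V,\bar u)$ a \emph{barrier} if $V\subset M$ is open, $\bar u>0$ is smooth on $V$, $L\bar u\ge f\bar u^N$, and $\bar u\to\infty$ at $\partial V$.

\begin{cor}\label{C1}
Suppose that $R_0<0$ and let $f\in C^\infty(M)$. There is a least barrier $(U_f,u_f)$: every barrier $(V,\bar u)$ satisfies $V\subset U_f$ and $\bar u\ge u_f$ on $V$. The metric $g_f=u_f^{4/(n-2)}g_0$ is complete and has scalar curvature $f$. The flow converges to $(U_f,g_f)$ whenever $u(0)\le u_f$ on $U_f$. Finally, $U_f=M$ if and only if \eqref{ell} has a positive solution.
\end{cor}

\begin{cor}\label{C2}
Suppose that $R_0<0$, that $0$ is a regular value of $f$, that $\{f>0\}$ is connected, and that \eqref{ell} has no positive solution. Then $U_f=\{f<0\}$, and the flow converges to $(U_f,g_f)$ from every initial metric.
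\end{cor}

Let us compare these statements with earlier work. For equation \eqref{ell} with $R_0<0$ we refer to \cite{KW,Ra,MZ}. Mayer and Zhu \cite{MZ} use a normalized flow to find minimizers under a coercivity inequality. Normalized flows in positive conformal classes are studied in \cite{Br,CX,Ma1}, by analyzing bubbles along sequences of bounded energy. Such flows can fail to be compact \cite{Ma2}, and Chen and Ma \cite{CM} recently found a sharp convergence criterion for a related flow with a potential. These results concern limits on all of $M$, or bubbling at bounded energy. As far as we know, no limit had been identified for unbounded solutions of \eqref{flow} with sign-changing $f$.

The closest precedent is the theory of metasolutions of semilinear logistic equations, in which unbounded solutions approach boundary blow-up solutions on a subdomain \cite{DH,LG}. Related growth results are in \cite{CCW} for the asymptotically Euclidean Yamabe flow, and in \cite{FP} for diffusion with a localized reaction. Generic convergence for order preserving flows goes back to Hirsch \cite{Hi}, but his theory requires precompact orbits. Complete metrics on open subsets first appeared in this subject in \cite{LN}. For curvature $-1$ they exist only when the complement is thick in the sense of capacity \cite{La}. This explains why completeness is the delicate point of Theorem \ref{T3}, where nothing is known in advance about $M\setminus U$.

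The proofs use neither the energy nor a bubble decomposition. We compare the flows of $f+\lambda$ and $f+\mu$ for $\lambda<\mu$. The first lies below the second over a time interval of length proportional to $t$ (Lemma \ref{window}). If the first is unbounded near a point, the second tends to infinity on a whole component of $\{f+\mu>0\}$ (Proposition \ref{explode}). Time averages of $u^{-4/(n-2)}$ then give stationary supersolutions which trap the flow.

Several ingredients are borrowed. The variable $u^{-4/(n-2)}$ is from Kazdan and Warner \cite{KW}. Proposition \ref{Linf} adapts the uniqueness argument of Herrero and Pierre \cite{HP}. The use of convexity to single out a stable solution is in the spirit of \cite{GL}. Testing the stability inequality with powers of the solution, as in Lemma \ref{regular}, is the method of \cite{CR,Fa}.

Section 2 contains the local estimates. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} and the corollaries in Section 4.

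\section{Local estimates on the flow}

Balls, gradients and integrals refer to $g_0$, and $|A|$ is the volume of a set $A$. We put
$$\kappa=\tfrac{n+2}4,\qquad w=u^{N-1},\qquad v=1/w,\qquad P=f-R_g=\partial_t\log w.$$
The scalar curvature of $v^{-1}g_0$ is
\begin{equation}\label{Rv}
\cR(v)=R_0v+(n-1)\Big(\Delta v-\kappa\frac{|\nabla v|^2}v\Big).
\end{equation}
The operator $\cR$ is concave and homogeneous of degree one, hence superadditive. For smooth $\psi$, the function
\begin{equation}\label{psi}
\cR(\psi^2)=R_0\psi^2+2(n-1)\psi\Delta\psi-n(n-1)|\nabla\psi|^2
\end{equation}
is bounded on $\{\psi>0\}$.

A metric $wg_0$ is a \emph{supersolution} if $\partial_t\log w+\cR(1/w)\ge f$, and a \emph{subsolution} if the reverse inequality holds. We use the comparison principle freely. Note that it reverses order in the variable $v$. Where $u$ is bounded above and away from zero, the equation is uniformly parabolic, so the Krylov--Safonov and Schauder estimates give interior bounds on all derivatives \cite{Li}.

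We also use three standard facts about linear elliptic inequalities \cite[Theorems 8.16--8.18]{GT}: the $L^\infty$ bound for the Dirichlet problem, the local bound of a subsolution by an $L^p$ norm, and the weak Harnack inequality for nonnegative supersolutions, valid for $1\le p<\frac n{n-2}$.

\begin{lem}\label{basic}
Let $u$ be a solution of \eqref{flow}.
\begin{enumerate}
\item[(i)] There is $A>0$ such that $P\le A$ for all $t$. If $P(0)>0$, then $P>0$ for all $t$.
\item[(ii)] For every $k>0$ there is $c_k>0$ such that $\min_Mu(t)\ge c_k\int_M\min(u(t),k)$ for all $t$.
\item[(iii)] If $T^*<\infty$, then $u$ is bounded and the flow collapses. If $R_0<0$, then $T^*=\infty$ and $\inf u>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The evolution of the scalar curvature \cite[(2.1)]{AR} reads $\partial_tP=(n-1)\Delta_gP+(f-P)P$, and (i) follows from the maximum principle. Hence $Lu\ge-Cu^N$. So $\min(u,k)$ is a weak supersolution of $-\Delta+C_k$, and the weak Harnack inequality gives (ii).

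If $T^*<\infty$, then $u$ is bounded by (i). Since the solution cannot be continued, $\min u(t_j)\to0$ for some $t_j\to T^*$. By (ii), $\int u(t_j)\to0$. By (i), $u(t)\le Cu(t_j)$ for $t\ge t_j$, so the volume tends to $0$. If $R_0<0$, small constants are subsolutions.
\end{proof}

\begin{lem}\label{barrier}
Let $B$ be a small ball, and let $B'$ be the concentric ball of half the radius.
\begin{enumerate}
\item[(i)] If $\sup_Bf<0$, then $u$ is bounded on $[0,T^*)\times B'$.
\item[(ii)] If $T^*=\infty$ and $f\le a$ on $B$, with $a\ge0$, then $\limsup t^{-1}\log\sup_{B'}w\le a$.
\item[(iii)] If $f\ge a>0$ on $B$ and $u(t)\to\infty$ uniformly on $B$ as $t\to\infty$, then $\liminf t^{-1}\log\inf_{B'}w\ge a$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $B=B(x_0,r)$ and $\psi=r^2-d(x_0,\cdot)^2$. By \eqref{psi}, $v=\delta e^{-bt}\psi^2$ defines a supersolution for small $\delta$, where $b=0$ in case (i) and $b>a$ in case (ii). It is infinite on $\partial B$ in the variable $u$, and (i) and (ii) follow.

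For (iii), let $\chi=\psi^3$. Then $L\chi\le0$ near $\partial B$, so $L\chi\le C\chi^N$ on $B$. For $0<b<a$ and $K$ large, $w=Ke^{b(t-t_0)}\chi^{N-1}$ is therefore a subsolution for $t\ge t_0$. It vanishes on $\partial B$, and it lies below the solution at time $t_0$ if $t_0$ is large.
\end{proof}

\begin{lem}\label{rate}
Suppose that $T^*=\infty$ and $\inf u>0$. Let $\Sigma\subset\{f\ge0\}$ be closed, with $\Sigma\cap\{f>0\}$ open. Suppose that $u$ is bounded on $[0,\infty)\times K$ for all compact $K\subset M\setminus\Sigma$, and that $u(t)\to\infty$ locally uniformly on $\Sigma\cap\{f>0\}$. Then $t^{-1}\log w\to f\mathbf 1_\Sigma$ uniformly on $M$.
\end{lem}

\begin{proof}
Given $\delta>0$, every point has a neighborhood on which $|t^{-1}\log w-f\mathbf 1_\Sigma|\le\delta$ for large $t$. This is clear off $\Sigma$. At points of $\Sigma$ where $f=0$ it follows from Lemma \ref{barrier}(ii). At the other points of $\Sigma$ it follows from Lemma \ref{barrier}(ii) and (iii).
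\end{proof}

From now on $u_\lambda$ is the solution with prescribed function $f+\lambda$ and the fixed initial metric $g^0$. We use $w_\lambda$, $v_\lambda$, $P_\lambda$ accordingly, and omit the index when $\lambda=0$. By comparison, $u_\lambda$ and its maximal time are nondecreasing in $\lambda$. The next lemma says more.

\begin{lem}\label{window}
If $\lambda<\mu$, there is $\theta\in(0,1)$ such that
$$u_\lambda(t)\le u_\mu(s)\qquad\hbox{whenever }\ \theta t\le s\le t.$$
\end{lem}

\begin{proof}
Let $P_\mu\le A$, and choose $\theta$ with $(1-\theta)A\le\mu-\lambda$. For $\vartheta\in[\theta,1]$, the function $\tilde w(t)=w_\mu(\vartheta t)$ satisfies
$$\partial_t\log\tilde w+\cR(1/\tilde w)=f+\mu-(1-\vartheta)P_\mu\ge f+\lambda.$$
It has the same initial value as $w_\lambda$, so $w_\lambda\le\tilde w$.
\end{proof}

Fix a smooth concave nondecreasing function $\Phi$ with $\Phi(s)=s$ for $s\le1$ and $\Phi$ constant for $s\ge2$. Put $\Phi_k(s)=k\Phi(s/k)$, so that $\min(s,k)\le\Phi_k(s)\le s$.

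\begin{lem}\label{average}
Suppose that $f\ge-H$ on an open set $D$, with $H\ge0$. Let $z$ be the time average of $\Phi_k(u)$ over $[t_1,t_2]$. Then, with $C_0=1+\max|R_0|$ and $C_k$ depending only on $n$ and $k$,
$$-c_n\Delta z+\big(C_0+H(2k)^{N-1}\big)z\ge-\frac{C_k}{t_2-t_1}\quad\hbox{in }D.$$
\end{lem}

\begin{proof}
By concavity, $u\Phi_k'(u)\le\Phi_k(u)$ and
$$-c_n\Delta\Phi_k(u)\ge\Phi_k'(u)\big(fu^N-R_0u-Pu^N\big).$$
Moreover $\Phi'_k(u)=0$ for $u\ge2k$. The term $\Phi_k'(u)Pu^N=(N-1)\Phi_k'(u)u^{N-1}\partial_tu$ is the time derivative of a function of $u$ bounded by $C_k$. It remains to average.
\end{proof}

The following estimate replaces the analysis of bubbles.

\begin{prop}\label{Linf}
Let $u\le\tilde u$ be solutions on $[0,\infty)$ with prescribed functions $f$ and $\tilde f$. Suppose that $f\le a<b\le\tilde f$ on a small ball $B$, where $a>0$. If $u$ is unbounded on $[0,\infty)\times B'$, then there is $\delta>0$ such that
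$$\liminf_{t\to\infty}|\{\tilde u(t)>k\}\cap B|\ge\delta\quad\hbox{for every }k.$$
\end{prop}

\begin{proof}
Suppose that there is no such $\delta$. Then $e^{-bt_j}\tilde w(t_j)\to0$ in measure on $B$ for some sequence $t_j\to\infty$. We show that $u$ is bounded on $B'$.

Fix $t_0\ge0$ and remove the reaction terms by setting
$$\xi\Big(\frac{1-e^{-as}}a\Big)=e^{-\frac{n-2}4as}u(t_0+s),\qquad
\tilde\xi\Big(\frac{1-e^{-bs}}b\Big)=e^{-\frac{n-2}4bs}\tilde u(t_0+s).$$
Denoting the new time by $\tau$, we have on $B$
$$\partial_\tau\xi^N\le-\kappa L\xi\quad(0\le\tau<1/a),\qquad
\partial_\tau\tilde\xi^N\ge-\kappa L\tilde\xi\quad(0\le\tau<1/b).$$
Also $\xi(0)\le\tilde\xi(0)$, and $\tilde\xi(\tau_j)\to0$ in measure for some $\tau_j\uparrow1/b$. Put $\tilde\xi=0$ for $\tau\ge1/b$, and let
$$z=(\xi-\tilde\xi)_+,\qquad Y=(\xi^N-\tilde\xi^N)_+.$$
By Kato's inequality, $\partial_\tau Y\le-\kappa Lz$ in the sense of distributions, on each side of $\tau=1/b$. Since $\xi$ is smooth at $\tau=1/b$, dominated convergence gives $Y(\tau_j)\to Y(1/b)$ in $L^1(B)$. Hence, for $0\le\varphi\in C_c^\infty(B)$ and $0\le\tau<1/a$,
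\begin{equation}\label{kato}
\int Y(\tau)\varphi\le-\kappa\int_0^\tau\!\!\int z\,L\varphi.
\end{equation}

Take $\varphi=\eta^m$, where $\eta$ is a cutoff equal to $1$ on a ball $B''\supset\overline{B'}$ and $m$ is so large that $|L\varphi|\le C\varphi^{1/N}$. Since $z^N\le Y$, the function $y(\tau)=\int Y(\tau)\varphi$ satisfies $y(\tau)\le C\int_0^\tau y^{1/N}$. Thus $y\le C$, with $C$ independent of $t_0$.

Fix $\tau_1\in(1/b,1/a)$ and let $W=\int_0^{\tau_1}z\,d\tau$. This is a bounded function. By \eqref{kato} it satisfies $LW\le0$ in $B$, and we have just shown that $\int_{B''}W\le C$. The local bound for subsolutions gives $W\le C$ almost everywhere on $B'$. In particular
$$\int_{1/b}^{\tau_1}\xi\,d\tau\le C\quad\hbox{on }B'.$$
In the original time this says that $\int_{s_0}^{s_1}u(t_0+s)\,ds\le C$ on $B'$, where $s_0<s_1$ and $C$ are independent of $t_0$. Since $\partial_t\log w\le A$, we obtain $u(t_0+s_1)\le C$ on $B'$. As $t_0$ is arbitrary, $u$ is bounded there, a contradiction.
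\end{proof}

We say that $u$ is \emph{unbounded near $x_0$} if it is unbounded on $[0,T^*)\times B$ for every ball $B$ centered at $x_0$. By Lemma \ref{basic}, this forces $T^*=\infty$.

\begin{prop}\label{explode}
Suppose that $u_\lambda$ is unbounded near $x_0$, and let $\mu>\lambda$. Then $f(x_0)+\lambda\ge0$, and $u_\mu(t)\to\infty$ locally uniformly on the component $D$ of $\{f+\mu>0\}$ which contains $x_0$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{barrier}(i). Let $K\subset D$ be compact. Choose $\nu\in(\lambda,\mu)$ such that $K$ and $x_0$ lie in one component $D'$ of $\{f+\nu>0\}$. On a small ball $B\Subset D'$ centered at $x_0$ we have $f+\lambda\le a<b\le f+\nu$ with $a>0$. Let $\delta$ be given by Proposition \ref{Linf} for $u_\lambda\le u_\nu$, and let $\theta$ be given by Lemma \ref{window} for $\nu<\mu$.

Let $z$ be the average of $\Phi_k(u_\nu)$ over $[T,T/\theta]$. By Lemma \ref{window}, $z\le u_\mu(T)$. For large $T$ we have $\int_Bz\ge\delta k/2$. Lemma \ref{average} with $H=0$ and the weak Harnack inequality in $D'$ give
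$$\min_Ku_\mu(T)\ge\min_Kz\ge c\,\delta k-C_k'/T,$$
with $c>0$ independent of $k$ and $T$. Let $T\to\infty$, and then $k\to\infty$.
\end{proof}

\section{Long time behavior for arbitrary initial metrics}

Let $J$ be a maximal open interval of parameters $\lambda$ for which $0$ is a regular value of $f+\lambda$. For $\lambda\in J$, the set $\{f+\lambda>0\}$ has a fixed number $k$ of components $D_1(\lambda),\dots,D_k(\lambda)$, and their closures are disjoint. We label them so that $\overline{D_i(\lambda)}\subset D_i(\mu)$ for $\lambda<\mu$. Put
$$I(\lambda)=\{i:\ u_\lambda\hbox{ is unbounded near some point of }\overline{D_i(\lambda)}\}.$$
This set increases with $\lambda$, so it has at most $k$ jumps in $J$. We define $\Lambda(f,g^0)$ as the set of all these jumps, together with the $\lambda$ for which $0$ is a critical value of $f+\lambda$. It is closed, it has measure zero by Sard's theorem, and it is finite when $f$ has finitely many critical values.

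After replacing $f$ by $f+\lambda$, it is enough to study $\lambda=0$. We work under the following hypothesis.

\smallskip
\noindent{\bf(H)} There is $\mu_0>0$ with $[0,\mu_0]\subset J$ and $I(0)=I(\mu_0)=:I$. Moreover $u(t)\to\infty$ locally uniformly on $E:=\bigcup_{i\in I}D_i(0)$.

\smallskip
If $0\notin\Lambda(f,g^0)$, then (H) holds, by Proposition \ref{explode} applied with a small $\lambda<0$. Put
$$E_\mu=\bigcup_{i\in I}D_i(\mu),\qquad U=M\setminus\overline E.$$
For $0\le\mu<\mu_0$, we have $u_\mu\to\infty$ locally uniformly on $E_\mu$, by (H) and Proposition \ref{explode}. Also $u_\mu$ is bounded for all time on compact subsets of $M\setminus\overline{E_\mu}$. Indeed, Lemma \ref{barrier}(i) applies where $f+\mu<0$, and $u_\mu\le u_{\mu_0}$ near $\overline{D_i(\mu)}$ for $i\notin I$.

Fix $\mu\in(0,\mu_0)$, and let $\theta$ be given by Lemma \ref{window} for $0<\mu$. Let $V_T$ be the time average of $v_\mu$ over $[\theta T,T]$. Lemma \ref{window} and the concavity of $\cR$ give
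\begin{equation}\label{jensen}
v(T)\ge V_T,\qquad
\cR(V_T)\ge f+\mu-\frac{\log w_\mu(T)-\log w_\mu(\theta T)}{(1-\theta)T}.
\end{equation}

\begin{prop}\label{collapse}
If {\rm(H)} holds with $I=\emptyset$ and $R_0\ge0$, then the flow collapses.
\end{prop}

\begin{proof}
Here $u$ and $u_\mu$ are bounded. If the flow does not collapse, Lemma \ref{basic} gives $T^*=\infty$ and times $T_j\to\infty$ with $u(T_j)\ge c>0$. By Lemma \ref{window}, $u_\mu(\theta T_j)\ge c$. So \eqref{jensen} gives $\cR(V_T)\ge f+\mu/2$ for some $T=T_j$.

For $s\ge0$ we have $\cR(V_T+s)\ge\cR(V_T)+R_0s\ge f+\mu/2$. Hence $V_T+\gamma(t-T)$ defines a supersolution for $t\ge T$, if $\gamma=\frac\mu2\min V_T$. It follows that $v(t)\ge\gamma(t-T)$, so $u\to0$ uniformly. This is a contradiction.
\end{proof}

In the next three propositions we assume (H), and also that $I\ne\emptyset$ or $R_0<0$. By Lemma \ref{basic}, $u$ and $u_\mu$ are then global and bounded away from zero. Lemma \ref{rate} gives
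\begin{equation}\label{rates}
t^{-1}\log w\to f\mathbf 1_{E},\qquad t^{-1}\log w_\mu\to(f+\mu)\mathbf 1_{E_\mu}\quad\hbox{uniformly on }M.
\end{equation}
By the interior estimates, the functions
$$v^-=\liminf_{t\to\infty}v(t),\qquad v^+=\limsup_{t\to\infty}v(t)$$
are positive and locally Lipschitz on $U$. We first determine them near $\partial U$.

\begin{prop}\label{bdry}
We have $v(t)\to0$ uniformly on $\overline E$. Moreover, as $x\to\partial U$ in $U$,
$$v^\pm=(1+o(1))\,\omega\,|f|^3,\qquad\hbox{where }\ \omega=\frac1{(n-1)(9\kappa-6)|\nabla f|^2}.$$
\end{prop}

\begin{proof}
Put $d=-f$. We work in the collar of $\partial U$ where $|d|\le d_0$, with $d_0$ small. For $K>0$ let $\phi_\pm(y)=y^3(1+Ky)^{\pm1}$, and put $q=Ky/(1+Ky)$. Then $y\phi'_\pm/\phi_\pm=3\pm q$ and
$$\frac{y^2}{\phi_\pm}\Big(\phi_\pm''-\kappa\frac{\phi_\pm'^2}{\phi_\pm}\Big)=-(\kappa-1)(3\pm q)^2-(3\pm q)\pm q(1-q).$$
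The right side is at most $6-9\kappa$ for the upper sign, and at least $6-9\kappa$ for the lower sign. Let $y=d+s>0$, with $s$ constant. In \eqref{Rv}, all other terms of $\cR(\omega\phi_\pm(y))$ are $O(\phi_\pm/y)$, uniformly in $K$. Given $\delta\in(0,1)$, we may therefore choose $d_0$, independent of $K$, so that
\begin{equation}\label{model}
\cR\big((1+\delta)\omega\phi_+(y)\big)\le-y\le\cR\big((1-\delta)\omega\phi_-(y)\big)\quad\hbox{for }0<y\le2d_0.
\end{equation}

By \eqref{model}, $(1-\delta)\omega\phi_-(d)$ defines a stationary supersolution on $\{0<d\le d_0\}$, and it vanishes on $\partial U$. For $K$ large it is smaller than $v$ at $t=0$, and on $\{d=d_0\}$ for all $t$. Hence $v\ge(1-\delta)\omega\phi_-(d)$ for all $t$.

For the opposite bound, let $0<s<d_0$ and consider, on $\{-s/2\le d\le d_0\}$,
$$\bar v=(1+a_0e^{-st})(1+\delta)\,\omega\,\phi_+(d+s),\qquad a_0>0.$$
We have $\cR(\bar v)\le f-s$ by \eqref{model}, and $\partial_t\log(1/\bar v)\le s$. So $\bar v$ defines a subsolution. Choose $K$, independent of $s$ and $a_0$, so that $\bar v\ge\sup v$ on $\{d=d_0\}$. On $\{d=-s/2\}\subset E$ we have $v\to0$, so $v\le\bar v$ there for $t\ge T$, with $T$ independent of $a_0$. Finally choose $a_0$ so that $v(T)\le\bar v(T)$. Then $v\le\bar v$ for $t\ge T$.

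Letting $t\to\infty$ and $s\to0$, we obtain $v^+\le(1+\delta)\omega\phi_+(d)$ for $0<d\le d_0$, and the uniform convergence on $\overline E$. Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

Next we show that the flow is eventually trapped by a strict supersolution.

\begin{prop}\label{trap}
There is a continuous function $Z\ge0$ with compact support in $U$ such that:
\begin{enumerate}
\item[(i)] $Z\le v^-$, and $f<0$ at the points of $U$ where $Z=0$;
\item[(ii)] if $Z(x)>0$, there is a smooth function $Z_x\le Z$, defined near $x$, with $Z_x(x)=Z(x)$ and $\cR(Z_x)(x)>f(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega=M\setminus\overline{E_{\mu/2}}$. By \eqref{jensen} and \eqref{rates},
$$\cR(V_T)\ge(f+\mu)\mathbf 1_{M\setminus E_\mu}-o(1)\quad\hbox{uniformly as }T\to\infty.$$
On $\overline\Omega\cap E_\mu$ we have $f\le-\mu/2$. Therefore $\cR(V_T)\ge f+\mu/4$ on $\overline\Omega$ for large $T$.

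Choose a smooth $\psi\ge0$ which is positive on $\partial\Omega$ and supported in $E_{3\mu/4}\setminus\overline{E_{\mu/4}}$. On this set $f<-\mu/4$. For small $\delta$ we have $\delta\psi^2\le v(0)$ and, by \eqref{psi}, $\cR(\delta\psi^2)>f$ on $\{\psi>0\}$. Hence $v(t)\ge\delta\psi^2$ for all $t$.

Since $\partial\Omega\subset E_\mu$, we have $V_T\to0$ uniformly on $\partial\Omega$. Fix $T$ so large that also $V_T<\delta\psi^2$ there. Then $v\ge V_T$ on the parabolic boundary of $[T,\infty)\times\Omega$, by \eqref{jensen}, and hence inside. The function equal to $\max(V_T,\delta\psi^2)$ on $\Omega$ and to $\delta\psi^2$ elsewhere has the required properties. When $I=\emptyset$, we have $\Omega=M$ and simply take $Z=V_T$.
\end{proof}

\begin{prop}\label{conv}
The flow converges to a pair $(U,g_\infty)$, and \eqref{asy} holds with $F=f$. Two solutions with the same $f$ which satisfy {\rm(H)} with the same $I$ have the same limit.
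\end{prop}

\begin{proof}
Let $v$ and $\tilde v$ be two such solutions, possibly equal, and let $Z$ be associated with $v$. We claim that $v^-\ge\tilde v^+$ on $U$. Let $\tau$ be the largest number in $[0,1]$ such that
\begin{equation}\label{sweep}
(1-\tau)Z+\tau\tilde v^+\le v^-\quad\hbox{on }U,
\end{equation}
and suppose that $\tau<1$. Near $\partial U$ we have $Z=0$, and $\tilde v^+/v^-\to1$ by Proposition \ref{bdry}. By the maximality of $\tau$, equality must hold in \eqref{sweep} at some $x\in U$.

Choose $t_j\to\infty$ with $v(t_j,x)\to v^-(x)$. A subsequence of $v(t_j+\cdot)$ converges smoothly on compact sets to a solution $\beta$ on $\R\times U$, with $\beta\ge v^-$ and $\beta(0,x)=v^-(x)$. Thus $\partial_t\beta(0,x)=0$, that is, $\cR(\beta(0))(x)=f(x)$. In the same way we obtain a solution $\alpha\le\tilde v^+$ with $\alpha(0,x)=\tilde v^+(x)$ and $\cR(\alpha(0))(x)=f(x)$.

If $Z(x)>0$, then $(1-\tau)Z_x+\tau\alpha(0)$ touches $\beta(0)$ from below at $x$. By ellipticity and concavity,
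$$f(x)=\cR(\beta(0))(x)\ge(1-\tau)\cR(Z_x)(x)+\tau f(x)>f(x),$$
which is absurd. If $Z(x)=0$, then $\tau>0$ and $\tau\alpha(0)$ touches $\beta(0)$ from below at $x$. This gives $f(x)\ge\tau f(x)$, which is impossible because $f(x)<0$. The claim is proved.

Taking $\tilde v=v$, we see that $v(t)$ has a limit on $U$. By the interior estimates the convergence is smooth on compact sets, and the limit is stationary. Exchanging the roles of $v$ and $\tilde v$ shows that their limits agree. Since $9\kappa-6=\frac34(3n-2)$, Proposition \ref{bdry} gives \eqref{asy}, which implies completeness. Finally, (C2) follows from Proposition \ref{bdry} and \eqref{rates}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $\lambda\notin\Lambda(f,g^0)$, hypothesis (H) holds for $f+\lambda$. Apply Proposition \ref{collapse} if $I=\emptyset$ and $R_0\ge0$, and Proposition \ref{conv} otherwise.
\end{proof}

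\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $0\notin\Lambda(f,g^0)$, so that $I(\lambda)=I$ for $|\lambda|\le\varepsilon$, for some $\varepsilon>0$. Choose $a>1$ so close to $1$ that
$$\frac{f+\varepsilon}a\ge f+\frac\varepsilon2,\qquad a(f-\varepsilon)\le f-\frac\varepsilon2.$$
Let $\hat f$ be $C^1$-close to $f$, with $|\hat f-f|\le\varepsilon/4$. Let $a^{-1}g^0\le\hat g^0\le ag^0$ and $|\lambda|\le\varepsilon/4$.

The functions $aw_\varepsilon(t/a)$ and $a^{-1}w_{-\varepsilon}(at)$ solve the flow with prescribed functions $(f+\varepsilon)/a$ and $a(f-\varepsilon)$. So the solution $\hat w_\lambda$ associated with $(\hat f+\lambda,\hat g^0)$ lies between them, as long as they are defined. The components of $\{\hat f+\lambda>0\}$ satisfy $\overline{D_i(-\varepsilon)}\subset\hat D_i(\lambda)\Subset D_i(\varepsilon)$. Hence $\hat I(\lambda)=I$ for $|\lambda|\le\varepsilon/4$, and $0\notin\Lambda(\hat f,\hat g^0)$. This proves openness. Density holds because $\Lambda(f,g^0)$ has empty interior.

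For the last assertion, take a countable dense set of metrics $g^j\in[g_0]$ and let $\lambda\notin\bigcup_j\Lambda(f,g^j)$. The open set of all $g^0$ with $0\notin\Lambda(f+\lambda,g^0)$ contains every $g^j$. The bound $2^k$ follows from parts (b) and (c) of Theorem \ref{T1}.
\end{proof}

\section{Long time behavior of increasing solutions}

In this section $f$ is arbitrary and $R_{g^0}<f$. By Lemma \ref{basic}, the solution is global, increases with $t$, and satisfies $Lu(t)\le fu(t)^N$. Let
$$u_\infty=\lim_{t\to\infty}u(t):M\to(0,\infty].$$
Let $U$ be the set of points near which $u_\infty$ is bounded, and put $\Sigma=M\setminus U$. Then $U\supset\{f<0\}$. On $U$ the convergence is locally smooth and $u_\infty$ solves \eqref{ell}. What remains to be proved is a lower bound for $u_\infty$ near $\Sigma$.

We fix a small radius $r_0$ and an exponent $p$ with
\begin{equation}\label{p}
\frac{n-1}{n-2}<p<\frac n{n-2}.
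\end{equation}

\begin{lem}\label{harnack}
Let $r\le r_0$. Suppose that $f\ge-H$ on $B(x,4r)$, with $H\ge0$, and that $r^2Hk^{N-1}\le\Theta$. Then
\begin{equation}\label{wh}
\inf_{B(x,r)}u_\infty\ge c(\Theta)\Big(r^{-n}\int_{B(x,3r)}\min(u_\infty,k)^p\Big)^{1/p}.
\end{equation}
On each component of $\{f>0\}$, either $u_\infty$ is finite almost everywhere or $u_\infty\equiv\infty$.
\end{lem}

\begin{proof}
The average $z$ of $\Phi_k(u)$ over $[T,2T]$ satisfies $z\le u_\infty$, and tends to $\Phi_k(u_\infty)$ as $T\to\infty$. So \eqref{wh} follows from Lemma \ref{average} and the weak Harnack inequality. In $\{f>0\}$ we may take $H=0$ and let $k\to\infty$, and the last assertion follows by connectedness.
\end{proof}

We measure the degeneracy of $f$ by $\sigma=|f|^{1/2}+|\nabla f|$. Taylor's formula gives
\begin{equation}\label{sigma}
\sigma(x)\le C\big(\sigma(y)+d(x,y)\big).
\end{equation}
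Hence, for a small fixed $\delta>0$, $\sigma$ is comparable to $\sigma(y)$ on $B(y,3\delta\sigma(y))$, and $\delta\sigma\le r_0$. The next lemma treats the scales below $\sigma$.

\begin{lem}\label{regular}
Let $\sigma(y)>0$ and $0<\rho\le\delta\sigma(y)$.
\begin{enumerate}
\item[(i)] If $u_\infty$ is finite almost everywhere on $B(y,\rho)$, then $u_\infty\le K\rho^{2-n}$ on $B(y,\rho/2)$. The constant $K\ge1$ depends on $y$ and $\rho$ only through $\sigma(y)/\rho$.
\item[(ii)] Otherwise $u_\infty\equiv\infty$ on a component of $\{f>0\}$ which meets $B(y,\rho)$. If $\rho=\delta\sigma(y)$, then this component contains a ball of radius $c\rho$ lying in $B(y,3\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For small $\varepsilon>0$, the solution $u_{-\varepsilon}$ also increases with $t$. Call its limit $h_\varepsilon$. Since $u_{-\varepsilon}(t)\uparrow u(t)$ for each $t$, we have $h_\varepsilon\uparrow u_\infty$ as $\varepsilon\downarrow0$. By Proposition \ref{explode}, $u_{-\varepsilon}$ cannot be unbounded near a point of $B(y,\rho)$. So $h_\varepsilon$ is a smooth solution of $Lh=(f-\varepsilon)h^N$ on this ball. It suffices to bound it uniformly for small $\varepsilon$.

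We first show that $h=h_\varepsilon$ is stable. Let $v_1=h^{1-N}$ and $v_2=h_{\varepsilon/2}^{1-N}$. Then $v_2\le v_1$ and $\cR(v_1)<\cR(v_2)$, so the two functions cannot touch. By concavity,
$$D\cR(v_1)(v_1-v_2)\le\cR(v_1)-\cR(v_2)<0.$$
In terms of $\zeta=h(1-v_2/v_1)>0$, this says that $L\zeta-N(f-\varepsilon)h^{N-1}\zeta>0$. Therefore
\begin{equation}\label{stable}
N\int(f-\varepsilon)h^{N-1}\varphi^2\le\int\varphi L\varphi\qquad\hbox{for }\varphi\in C_c^\infty(B(y,\rho)).
\end{equation}

Now replace $g_0$ by $\rho^{-2}g_0$ and $h$ by $\rho^{n-2}h$. On the unit ball $B_1$ the equation becomes $Lh=\hat fh^N$, with $\hat f=\rho^{-2}(f-\varepsilon)$, and \eqref{stable} keeps its form. For small $\varepsilon$ we have $\|\hat f\|_{C^2}\le C$ and $|\hat f|+|\nabla\hat f|\ge c$. Consequently $\int_{B_{7/8}}|\hat f|^{-1/2}\le C$.

Test the equation with $\hat f|\hat f|^{m-1}\eta^m$, where $\eta$ is a cutoff equal to $1$ on $B_{7/8}$, $m\ge3$ and $N(m-2)\ge m+1$. This gives
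$$\int|\hat f|^{m+1}\eta^mh^N\le C\int|\hat f|^{m-2}\eta^{m-2}h\le C\Big(\int|\hat f|^{m+1}\eta^mh^N\Big)^{1/N}.$$
So the left side is bounded. By H\"older's inequality, $\int_{B_{7/8}}h^{q_0}\le C$ for some small $q_0>0$.

Choose $\gamma>1$ with $N(2\gamma-1)>\gamma^2$, and put $W=h^\gamma$. Test the equation with $h^{2\gamma-1}\chi^2$, and use \eqref{stable} with $\varphi=W\chi$. Eliminating the term $\int\hat fh^{N-1}W^2\chi^2$, we get
$$\int|\nabla(\chi W)|^2\le C\int(\chi^2+|\nabla\chi|^2)W^2.$$
Take $\chi=\eta^j$, where $\eta$ is now supported in $B_{7/8}$ and equal to $1$ on $B_{3/4}$. With $2^*=\frac{2n}{n-2}$ and $\frac1q=\frac jn+\frac1{2^*}$, the inequalities of Sobolev and H\"older give
$$\|\eta^jW\|_{2^*}\le C\|\eta^{j-1}W\|_2\le C\|\eta^jW\|_{2^*}^{1-1/j}\,\|W\|_{L^q(B_{7/8})}^{1/j}.$$
For $j$ large we have $\gamma q\le q_0$, so $h$ is bounded in $L^{\gamma2^*}(B_{3/4})$. The potential $\hat fh^{N-1}$ is then bounded in $L^{\gamma n/2}$, and $\gamma>1$. The local bound for subsolutions gives $h\le C$ on $B_{1/2}$.

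(ii) The set $\{f=0\}\cap B(y,\rho)$ has measure zero, and $u_\infty$ is finite on $\{f<0\}$. By Lemma \ref{harnack}, $u_\infty\equiv\infty$ on the component of $\{f>0\}$ containing some point $z\in B(y,\rho)$.

Let $\rho=\delta\sigma(y)$. If $f(z)\ge\sigma(z)^2/4$, put $z'=z$. Otherwise $|\nabla f(z)|\ge\sigma(z)/2$, and we let $z'$ be the end of the geodesic of length $\rho$ leaving $z$ in the direction of $\nabla f$. As $\delta$ is small, $f$ increases along this geodesic. In both cases $z'$ lies in the same component as $z$, and $f(z')\ge c\rho\sigma(y)$. Since $|\nabla f|\le C\sigma(y)$ on $B(y,3\rho)$, we have $f>0$ on a ball of radius $c\rho$ about $z'$.
\end{proof}

At the scales above $\sigma$ we argue by induction on the scale. The idea is that a large value of $u$ must be joined by a curve to distant large values, and that by \eqref{p} a thin tube around a curve is large enough to be detected by \eqref{wh}. Let $K$ be the constant of Lemma \ref{regular} for $\rho=\delta\sigma(y)$, and put $\ell=K^{1/(n-2)}/\delta$.

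\begin{prop}\label{degenerate}
There are $c_*,r_*>0$ such that the following holds for all $t\ge0$ and $r\le r_*$:
$$\hbox{if }\ \sigma(y)\le\ell r\ \hbox{ and }\ u(t,y)\ge r^{2-n},\quad\hbox{then }\ u_\infty\ge c_*r^{2-n}\ \hbox{ on }B(y,r).\leqno({\rm S}_r)$$
\end{prop}

\begin{proof}
Fix $t$. The statement $({\rm S}_r)$ is vacuous for small $r$, because $u(t)$ is bounded. So it suffices to prove that $({\rm S}_{\vartheta r})$ implies $({\rm S}_r)$, for a fixed $\vartheta\in(0,\frac12)$. We choose first $\vartheta$ and then $c_*$, both independent of $t$. We take $r_*$ much smaller than $r_0$, with $r_*^{2-n}>\max u(0)$.

Let $y$ be as in $({\rm S}_r)$. Put $k=r^{2-n}$ and $k'=(\vartheta r)^{2-n}$, and suppose that
\begin{equation}\label{small}
\inf_{B(y,r)}u_\infty<c_*k.
\end{equation}
By \eqref{sigma}, $\sigma\le Cr$ and $|f|\le Cr^2$ on balls about $y$ of radius comparable to $r$. Since $k^{N-1}=r^{-4}$, we may apply \eqref{wh} on these balls. The constant is independent of $\vartheta$ at height $k$, and depends on $\vartheta$ at height $2k'$. Moreover,
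\begin{equation}\label{lin}
-\Delta u(s)\le C_\vartheta r^{-2}u(s)\quad\hbox{at the points of $B(y,2r)$ where }u(s)\le2k'.
\end{equation}

\smallskip
\emph{Step 1: $u(t,y')>2k'$ for some $y'\in B(y,r)$.} Otherwise \eqref{lin}, the local bound for subsolutions and \eqref{wh} at height $2k'$ give
$$k\le u(t,y)\le C_\vartheta\Big(r^{-n}\int_{B(y,r)}u(t)^p\Big)^{1/p}\le C_\vartheta\inf_{B(y,r)}u_\infty.$$
This contradicts \eqref{small} if $c_*$ is small.

\smallskip
\emph{Step 2: the component $O$ of $\{u(t)>k'\}$ containing $y'$ is not contained in $B(y,2r)$.} Suppose that it is. By \eqref{wh} at height $k$ and \eqref{small}, we have $|O|\le Cc_*^pr^n$. Since $u(0)<k'$, there is a first time $s<t$ with $\max_{\overline O}u(s)=2k'$. On $\partial O$ we have $u(s)\le u(t)=k'$. By \eqref{lin} and the $L^\infty$ bound for the Dirichlet problem,
$$2k'\le k'+C_\vartheta r^{-2}k'|O|^{2/n}\le k'\big(1+C_\vartheta c_*^{2p/n}\big).$$
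This is false if $c_*$ is small.

Thus there is a path $\Gamma\subset\overline{B(y,2r)}$ from $B(y,r)$ to $\partial B(y,2r)$ on which $u(t)>k'$.

\smallskip
\emph{Step 3: $\sigma\le\ell\vartheta r$ on $\Gamma$.} Suppose that $\sigma(z)>\ell\vartheta r$ for some $z\in\Gamma$, and let $\rho=\delta\sigma(z)$. Then $K\rho^{2-n}<k'<u_\infty(z)$, so we are in case (ii) of Lemma \ref{regular}. Hence $u_\infty=\infty$ on a ball of radius $c\vartheta r$ contained in $B(y,Cr)$. Applying \eqref{wh} with radius $Cr$ and height $k$, we find $u_\infty\ge c_\vartheta k$ on $B(y,r)$. This contradicts \eqref{small} if $c_*$ is small.

\smallskip
\emph{Step 4: conclusion.} By Step 3, $({\rm S}_{\vartheta r})$ applies at every point of $\Gamma$. So $u_\infty\ge c_*k'$ on the $\vartheta r$-neighborhood of $\Gamma$, whose volume is at least $c\vartheta^{n-1}r^n$. We may assume that $c_*\le\vartheta^{n-2}$, that is, $c_*k'\le k$. Then \eqref{wh} at height $k$ gives
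$$\inf_{B(y,r)}u_\infty\ge c\,c_*k'\vartheta^{\frac{n-1}p}=c\,\vartheta^{\frac{n-1}p-(n-2)}\,c_*k,$$
with $c$ independent of $\vartheta$ and $c_*$. By \eqref{p} the exponent of $\vartheta$ is negative. Choosing $\vartheta$ small, we contradict \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We claim that for every $x_0\in\Sigma$ there is $c>0$ such that, for all small $r$,
\begin{equation}\label{lower}
u_\infty\ge c\,r^{-\frac{n-2}2}\quad\hbox{on }B(x_0,r).
\end{equation}

Suppose first that $\sigma(x_0)=0$. There are points $y$ arbitrarily close to $x_0$ with $\sigma(y)\le\ell r$ and $u(t,y)\ge r^{2-n}$ for some $t$. Proposition \ref{degenerate} gives the stronger bound $u_\infty\ge c_*r^{2-n}$ on $B(x_0,r)$.

Suppose now that $\sigma(x_0)>0$. Since $f(x_0)\ge0$, exactly one component $D$ of $\{f>0\}$ meets all small balls about $x_0$, and $|D\cap B(x_0,r)|\ge cr^n$. As $u_\infty$ is unbounded near $x_0$, Lemma \ref{regular} with small $\rho$ shows that $u_\infty\equiv\infty$ on $D$. Then \eqref{wh} with $k=r^{-(n-2)/2}$ and $H=\max|f|$ gives \eqref{lower}.

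By \eqref{lower}, $u_\infty=\infty$ on $\Sigma$ and $u_\infty\to\infty$ at $\partial U$. By Dini's theorem, $u(t)\to\infty$ uniformly on $\Sigma$. We have also seen that $\Sigma\cap\{f>0\}$ is a union of components of $\{f>0\}$. So Lemma \ref{rate} gives (C2).

Finally, let $g_\infty=u_\infty^{4/(n-2)}g_0$, and suppose that a path in $U$ has finite $g_\infty$-length and leaves every compact subset of $U$. Since $g_\infty\ge g^0$, it converges to a point $x_0\in\Sigma$. By \eqref{lower}, $g_\infty\ge c\,d(x_0,\cdot)^{-2}g_0$ near $x_0$, so its length is infinite. This contradiction shows that $g_\infty$ is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $m>0$ be so small that $R_0m^{1-N}<\min f$ on $M$. Theorem \ref{T3} applies to $u(0)=m$. By \eqref{lower}, its limit $(U_f,u_f)$ is a barrier.

Let $(V,\bar u)$ be any barrier with $V\ne\emptyset$. At a minimum point of $\bar u$ we have $f\le R_0\bar u^{1-N}$, which forces $\bar u\ge m$. By comparison, $u(t)\le\bar u$ on $V$ for all $t$. So $V\subset U_f$ and $u_f\le\bar u$ on $V$. In particular $(U_f,u_f)$ does not depend on $m$, and $U_f=M$ if and only if \eqref{ell} is solvable.

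Now let $u(0)\le u_f$ on $U_f$, and take $m\le\min u(0)$. The solution lies between $u_f$ and the solution starting from $m$. So it converges to $(U_f,g_f)$, by the interior estimates and Lemma \ref{rate}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By Corollary \ref{C1}, $U_f\ne M$. We have $\sigma>0$ on $M\setminus U_f\subset\{f\ge0\}$. So the proof of Theorem \ref{T3} shows that the solutions starting from small constants tend to infinity locally uniformly on the connected set $\{f>0\}$. Thus $U_f=\{f<0\}$. By comparison, every solution tends to infinity locally uniformly on $\{f>0\}$. Hence every solution satisfies (H) with $I=\{1\}$, and Proposition \ref{conv} completes the proof.
\end{proof}

\end{document}
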